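\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\x{\mathbf{x}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}

\begin{document}

\title{Forbidden intervals for the number of $\F_q$--points\\ beyond the Lang--Weil range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weil's bound gives no lower bound for the number of $\F_q$--points on a curve whose genus is much larger than $\sqrt q$. We show that for Artin--Schreier covers, the dichotomy between few points and many points persists up to degree $q^{1-\eps}$. The cover may be given by any rational function on any hypersurface of bounded degree. In particular, a hyperelliptic curve of genus $g$ over a large finite field of characteristic $2$ has either at most $gq^\eps$ or at least $c(\eps)q$ rational points. The proof combines a gap principle for tensors of small slice rank with random plane slicing.
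\end{abstract}

\noindent\textit{MSC codes:} 14G15, 11G20, 11G25, 11T23

\section{Introduction}

Let $\F_q$ be a finite field with $q=p^m$ elements, and let $\Tr\colon\F_q\to\F_p$ be the trace. By the Lang--Weil bound \cite{LW}, a hypersurface of small degree over $\F_q$ has either very few rational points or very many. An explicit form of this dichotomy is the following

\begin{thm}[Slavov, \cite{S1}]\label{slavov}
Let $N$ be the number of $\F_q$--points on a hypersurface of degree $d$ in $\A^n$, where $n\geq3$. If $N>\frac34d^2q^{n-2}$, then
\[N>q^{n-1}-(d-1)(d-2)q^{n-3/2}-(d+10)q^{n-2}.\]
\end{thm}

This forbidden interval disappears when $d$ reaches about $q^{1/4}$. The lower bounds of \cite{CM} and \cite{S2} have the same limitation, since all these results rest on Weil's bound for a plane curve.

For an Artin--Schreier cover $t^p-t=f$, the genus is only linear in the degree of $f$. The points of the cover are counted by the character sums in the next statement.

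\begin{thm}[Weil; Bombieri, \cite{B}]\label{bombieri}
Let $Y$ be a smooth projective absolutely irreducible curve of genus $g$ over $\F_q$. Let $f\in\F_q(Y)$ have degree $d$ and $s$ distinct geometric poles, and suppose that $f$ is not of the form $h^p-h$ with $h\in\overline{\F}_q(Y)$. Then
\[\Big|\sum_{y\in Y(\F_q),\ f(y)\neq\infty}\exp\big(2\pi i\Tr f(y)/p\big)\Big|\leq(2g-2+s+d)\sqrt q.\]
\end{thm}

For fixed $Y$, this becomes trivial when $d$ reaches about $\sqrt q$. Kaufman and Lovett \cite{KL} pass this barrier for polynomials whose terms of high degree are few and have exponents of bounded digit sum. Cohen, Doron, Goldgraber and Manket \cite{CDGM} treat functions of comparatively small degree on curves of large genus. Cochrane \cite{C} has recently broken a related square-root barrier, for bilinear sums of multiplicative characters over prime fields. None of these results applies to an arbitrary rational function of degree beyond $\sqrt q$.

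In that range the asymptotic formula for the number of points is false, as the examples below show. We prove that a forbidden interval survives nevertheless, almost up to $d=q$.

\begin{thm}\label{main}
Let $\eps>0$ and $e\geq1$. There exist $c>0$ and $m_0$, depending only on $\eps$ and $e$, with the following property.

Let $q=p^m$ with $m\geq m_0$. Let $Y\subset\A^n$ (with $n\geq2$) be a hypersurface over $\F_q$ of degree at most $e$. Let $f=A/B$, where $A,B\in\F_q[x_1,\dots,x_n]$ have degree at most $d$, and $d\geq1$. For an additive subgroup $V\subset\F_q$, put
\[M=\#\{y\in Y(\F_q):\ B(y)\neq0,\ f(y)\notin V\}.\]
If $M>dq^{n-2+\eps}$, then $M>cq^{n-1}$.
\end{thm}

Nothing is assumed about the poles or the monomials of $f$, and the constants do not depend on $p$, $n$ or $d$. For $\eps\leq1$ the proof gives $c=(2e)^{-O(1/\eps^2)}$.

When $V=\ker\Tr$, the number $M$ counts the points of $Y\setminus\{B=0\}$ over $\F_q$ that do not lift to the cover $t^p-t=f$. Other choices of $V$ give the same statement for $\Lambda(t)=f$, where $\Lambda$ is any additive polynomial. In characteristic $2$ we obtain both a lower and an upper forbidden interval for double covers.

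\begin{Cor}\label{double}
Let $\eps>0$ and $e\geq1$. There exist $c>0$ and $m_0$ such that the following holds for $q=2^m$ with $m\geq m_0$. Let $Y\subset\A^n$ (with $n\geq 2$) be an absolutely irreducible hypersurface over $\F_q$ of degree at most $e$. Let $X\subset Y\times\A^1$ be given by
\[t^2+A_1t+A_2=0,\]
where $A_1,A_2$ have degree at most $d$, $d\geq1$, and $A_1$ does not vanish identically on $Y$. Let $N=\#X(\F_q)$. Then neither $N$ nor $2\#Y(\F_q)-N$ belongs to the interval $(dq^{n-2+\eps},\,cq^{n-1}]$.
\end{Cor}

\begin{proof}
Let $Z$ be the number of zeros of $A_1$ in $Y(\F_q)$. By B\'ezout's theorem and \cite[Lemma 2.1]{CM}, we have $Z\leq deq^{n-2}$. For $i\in\F_2$, let $M_i$ count the remaining points of $Y(\F_q)$ with $\Tr(A_2/A_1^2)=i$. Then
\[N=2M_0+Z\qquad\text{and}\qquad 2\#Y(\F_q)-N=2M_1+Z.\]
Apply Theorem \ref{main}, with $\eps/2$ and $2d$, to $A_2/A_1^2$ plus a constant of suitable trace. Each $M_i$ is either greater than $cq^{n-1}$ or at most $2dq^{n-2+\eps/2}$. In the second case, $2M_i+Z\leq dq^{n-2+\eps}$ for large $m$.
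\end{proof}

If $Y$ is a hyperplane, then $X$ is a hypersurface in $\A^n$, and $N$ avoids the two marked intervals:

\begin{center}
\begin{tikzpicture}
\draw[thick](-7,0)--(7,0);
\foreach \a in {-7,0,7} \fill (\a,0) circle (2.5pt);
\draw[red,ultra thick](-5.7,0)--(-5.7,0.7)--(-2.8,0.7)--(-2.8,0);
\draw[red,ultra thick](5.7,0)--(5.7,0.7)--(2.8,0.7)--(2.8,0);
\node at (-4.25,0.35){\color{red}$\times$};
\node at (4.25,0.35){\color{red}$\times$};
\node at (-7,-0.5){$0$};
\node at (-5.5,-0.5){$dq^{n-2+\eps}$};
\node at (-2.8,-0.5){$cq^{n-1}$};
\node at (0,-0.5){$q^{n-1}$};
\node at (7,-0.5){$2q^{n-1}$};
\end{tikzpicture}
\end{center}

The case of curves reads as follows.

\begin{Cor}
For every $\eps>0$ there exists $c>0$ such that, if $q$ is a sufficiently large power of $2$, then every hyperelliptic curve of any genus $g\geq2$ over $\F_q$ has either at most $gq^\eps$ or at least $cq$ rational points.
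\end{Cor}

\begin{proof}
After removing at most two points, the curve has a smooth affine equation $t^2+A_1(x)t+A_2(x)=0$, with $A_1\neq0$ and $\deg A_i\leq2g+2$. Apply Corollary \ref{double} with $\eps/2$.
\end{proof}

In every characteristic, we get a bound for the sums of Theorem \ref{bombieri}.

\begin{Cor}
In the setting of Theorem \ref{main}, let $\psi$ be a nontrivial additive character of $\F_q$, and let $Y^\circ=\{y\in Y(\F_q):B(y)\neq0\}$. Either $\psi\circ f$ is constant outside a set of at most $dq^{n-2+\eps}$ points of $Y^\circ$, or
\[\Big|\sum_{y\in Y^\circ}\psi(f(y))\Big|\leq\#Y^\circ-\frac{2c}{p^2}\,q^{n-1}.\]
\end{Cor}

\begin{proof}
Choose $\omega$ on the unit circle so that $\bar\omega$ times the sum is real and nonnegative. Let $\psi(a)$ be a $p$-th root of unity nearest to $\omega$. Every other $p$-th root of unity $\zeta$ satisfies $\operatorname{Re}(\bar\omega\zeta)\leq\cos(\pi/p)\leq1-2/p^2$. Apply Theorem \ref{main} to $f-a$ and $V=\ker\psi$.
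\end{proof}

Three examples in characteristic $2$ explain the shape of these statements.

\begin{itemize}
\item[a)] \emph{There is no asymptotic formula, and $c$ must tend to $0$ with $\eps$.} Let $a_1,\dots,a_s\in\F_q$ be linearly independent over $\F_2$. The function
\[\prod_{i=1}^s\Tr(a_ix)=\Tr\Big(a_1x\prod_{i=2}^s\Tr(a_ix)\Big)\]
is nonzero at exactly $2^{-s}q$ points. After reduction modulo $x^q-x$, each exponent inside the outer trace has at most $s$ nonzero binary digits. The identity $\Tr(z)=\Tr(z^2)$ lets us rotate these digits until the longest gap comes last. So the function is the trace of a polynomial of degree less than $2q^{1-1/s}$.

\item[b)] \emph{Small positive values of $M$ occur.} Let $q=Q^2$, and let $\theta\in\F_Q$ have trace $1$ over $\F_2$. Put $f=\theta/(1+x^{Q-1})$. Then $f+f^Q=\theta$ on $\F_q\setminus\F_Q$, so $\Tr f=1$ there. The points of $\F_Q^\times$ are poles, and $\Tr f(0)=0$.

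\item[c)] \emph{The left endpoint in Corollary \ref{double} is optimal up to a factor $O(q^\eps)$.} Let $Y$ be a hyperplane, and let $A_2=\theta A_1^2$ with $\Tr\theta=1$. Then $N$ is the number of zeros of $A_1$, which can be $\lfloor d/2\rfloor q^{n-2}$ for $2\leq d\leq q$.
\end{itemize}

The strategy for Theorem \ref{main} is as follows. Write $q=Q_1\cdots Q_k$, with $k$ of order $1/\eps$, and embed $\F_q$ in $\F_q^k$ by $x\mapsto(x,x^{Q_1},x^{Q_1Q_2},\dots)$. The moments of a function on $\F_q$ then form a tensor of order $k$. On a plane curve, we split $\Tr f$ into $k$ blocks of consecutive Frobenius conjugates. Once its poles are cleared, each block contributes a bounded number of slices to this tensor, however large $d$ is. If the support of $\Tr f$ had intermediate size, we could build a polynomial that is killed by all these slices and isolates a single point of the support, which is impossible. We construct this polynomial in Section \ref{sec:gap} and treat curves in Section \ref{sec:curves}. Section \ref{sec:slicing} passes to higher dimension by the random slicing method of \cite{T1} and \cite{S1}.

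Slice rank was introduced by Tao \cite{T2}, following Croot--Lev--Pach and Ellenberg--Gijswijt. Killing $b$ linear functionals by alternating over $b+1$ variables is a standard device, and the power sums in Section \ref{sec:curves} are those of the Chevalley--Warning theorem. Weil's bound is not used. The argument needs the trace to be a \emph{sum} of many Frobenius conjugates, so it does not extend Theorem \ref{slavov} for arbitrary hypersurfaces, or over prime fields.

\section{Proof of a gap principle for small slice rank}\label{sec:gap}

Let $k\geq2$ and write $q=Q_1\cdots Q_k$, where each $Q_j\geq2$ is a power of $p$. Indices $j$ are read modulo $k$. Put $Q=\max Q_j$ and $r_j=q/Q_j$. For $x\in\F_q$, set
\[x_j=x^{Q_1\cdots Q_{j-1}},\qquad\x=(x_1,\dots,x_k).\]
Thus $x_{j+1}=x_j^{Q_j}$ and $x_j=x_{j+1}^{r_j}$. We write $\F_q[T]_{\leq L}$ for the space of polynomials of degree at most $L$.

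Let $\iota_j\colon\F_q[T_i:i\neq j]\to\F_q[T]$ be the substitution
\[T_{j+1}\mapsto T,\quad T_{j+2}\mapsto T^{Q_{j+1}},\quad\dots,\quad T_{j+k-1}\mapsto T^{Q_{j+1}\cdots Q_{j+k-2}}.\]
Then $R(\x)=(\iota_jR)(x_{j+1})$. The monomials of degree less than $Q_i$ in each $T_i$ are sent bijectively to $1,T,\dots,T^{r_j-1}$. Also,
\begin{equation}\label{degree}
\deg_{T_i}R\leq2Q_i\ \text{ for all }i\neq j\quad\Longrightarrow\quad\deg\iota_jR\leq4r_j.
\end{equation}

Fix an integer $b\geq1$, and put
\[K=(b^2+1)(k+1)(b+1)^k,\qquad C=4k(2K)^k.\]
Throughout this section we assume that $Q_j\geq C$ for all $j$.

\begin{Prop}\label{gap}
Let $\delta\geq1$, and let $h_1,\dots,h_k\colon\F_q\to\F_q$ be functions. Suppose that for each $j$ there are a nonzero polynomial $E_j\in\F_q[T]_{\leq\delta}$ and a subspace $U_j\subset\F_q[T]_{\leq2Q_j}$ of codimension at most $b$ such that
\begin{equation}\label{slices}
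\sum_{x\in\F_q}h_j(x)\,u(x_j)\,v(x_{j+1})=0
\end{equation}
for all $u\in U_j$ and all multiples $v$ of $E_j$ of degree at most $4r_j$. Let $S$ be the support of $h=h_1+\dots+h_k$. Then
\[|S|\leq C\delta Q\qquad\text{or}\qquad|S|\geq q/C.\]
\end{Prop}

When all $E_j=1$, the hypothesis implies that the tensor $(u_1,\dots,u_k)\mapsto\sum_xh(x)\prod_ju_j(x_j)$, on polynomials with $\deg u_j\leq 2Q_j$, has slice rank at most $kb$. The polynomials $E_j$ will account for poles.

Put $D_j=\lfloor Q_j/K\rfloor$, so that $D_j\geq Q_j/(2K)$. Call a polynomial in $T_1,\dots,T_k$ \emph{small} if it has degree less than $D_i$ in each $T_i$.

\begin{Lem}\label{rank}
For $Z\subset\F_q$, let $\rho_j(Z)$ be the rank of the map $R\mapsto(R(\x))_{x\in Z}$ on the space of small polynomials not involving $T_j$. Then
\[\min(|Z|,r_j)\leq(2K)^{k-1}\rho_j(Z).\]
\end{Lem}

\begin{proof}
The monomials not involving $T_j$ and of degree less than $Q_i$ in each $T_i$ give the functions $x\mapsto x_{j+1}^a$ with $0\leq a<r_j$. Since $x\mapsto x_{j+1}$ is injective, these span a space of dimension $\min(|Z|,r_j)$ on $Z$. This set of monomials is covered by $(2K)^{k-1}$ monomial multiples of the set of small ones.
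\end{proof}

The next lemma improves the functionals that define $U_j$. Given linear functionals $w_1,\dots,w_s$ on $\F_q[T]_{\leq L}$, put
\[w_1\wedge\dots\wedge w_s=\sum_{\sigma}\sgn(\sigma)\,w_{\sigma(1)}\otimes\dots\otimes w_{\sigma(s)}.\]
This is a functional on polynomials in $s$ variables of degree at most $L$ in each. For $s=0$ it is the identity of $\F_q$.

\begin{Lem}\label{functionals}
Let $D\geq1$ and $L_0\geq(b^2+1)D$ be integers, and let $U\subset\F_q[T]_{\leq L_0}$ have codimension at most $b$. There exist a nonzero polynomial $\Delta$, an integer $L$ with
\[L_0-b^2D\leq L\leq L_0-\deg\Delta,\]
and functionals $w_1,\dots,w_s$ on $\F_q[T]_{\leq L}$, with $0\leq s\leq b$, such that:
\begin{itemize}
\item[a)] if $w_1(u)=\dots=w_s(u)=0$, then $\Delta u\in U$;
\item[b)] for every nonzero polynomial $G$ in $s$ variables of degree at most $D$ in each, there is a polynomial $\Phi$ of degree at most $L-D$ in each variable with $(w_1\wedge\dots\wedge w_s)(G\Phi)\neq0$.
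\end{itemize}
\end{Lem}

\begin{proof}
Consider all data $(\Delta,L,w_1,\dots,w_s)$ with $\Delta\neq0$ and $s\leq b$ that satisfy a) and
\[L_0-(b-s)bD\leq L\leq L_0-\deg\Delta.\]
There are such data with $\Delta=1$, $L=L_0$ and $s=b$. Choose $s$ minimal. Suppose that b) fails for some $G$; then $s\geq1$.

Define a linear map
\[\alpha\colon(\F_q[T]_{\leq D})^s\to(\F_q[T]_{\leq L-D})^*,\qquad\alpha(a_1,\dots,a_s)(\phi)=\sum_iw_i(a_i\phi).\]
Let $W$ be the quotient of $\F_q(T)^s$ by the $\F_q(T)$-span of $\ker\alpha$, and let $\beta\colon(\F_q[T]_{\leq D})^s\to W$ be the natural map. As $\ker\alpha\subset\ker\beta$, we have $\ker\alpha^{\otimes s}\subset\ker\beta^{\otimes s}$, with tensor products taken over $\F_q$.

Let $\mathbf e_1,\dots,\mathbf e_s$ be the standard basis vectors. The failure of b) says that $\alpha^{\otimes s}$ kills
\[G\cdot\sum_\sigma\sgn(\sigma)\,\mathbf e_{\sigma(1)}\otimes\dots\otimes\mathbf e_{\sigma(s)}.\]
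So this element vanishes in $W^{\otimes s}$. The latter is a free module over $\F_q(T)^{\otimes s}$, which is a localization of a polynomial ring and hence a domain. We may therefore cancel $G$. It follows that the images of the $\mathbf e_i$ in $W$ are linearly dependent over $\F_q$.

Thus some nonzero $\kappa\in\F_q^s$ lies in the $\F_q(T)$-span of $\ker\alpha$. Choose a basis $a^{(1)},\dots,a^{(t)}\in\ker\alpha$ of this span. Cramer's rule gives polynomials $\Delta'\neq0$ and $c_l$ with
\[\Delta'\kappa=\sum_lc_la^{(l)},\qquad\deg\Delta'\leq bD,\qquad\deg c_l\leq(b-1)D.\]
For $\deg\phi\leq L-bD$ we obtain
\[\sum_i\kappa_iw_i(\Delta'\phi)=\sum_l\alpha(a^{(l)})(c_l\phi)=0.\]
Hence one of the $s$ functionals $\phi\mapsto w_i(\Delta'\phi)$ on $\F_q[T]_{\leq L-bD}$ is a combination of the others. The others, together with $\Delta\Delta'$ and $L-bD$, contradict the minimality of $s$.
\end{proof}

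\begin{proof}[Proof of Proposition \ref{gap}]
Suppose that
\begin{equation}\label{middle}
C\delta Q<|S|<q/C.
\end{equation}
Put $D_j^*=(k+1)(b+1)^kD_j$, so that $(b^2+1)D_j^*\leq Q_j$. Apply Lemma \ref{functionals} to $U_j$, with $L_0=2Q_j$ and $D=D_j^*$. We obtain $\Delta_j$, $L_j$ and $w_{j,1},\dots,w_{j,s_j}$, where
\begin{equation}\label{room}
Q_j+D_j^*\leq L_j\leq2Q_j-\deg\Delta_j.
\end{equation}

\medskip\noindent\emph{Step 1: choice of a point.}
For $x\in\F_q$, the \emph{$j$-th line through $\x$} is obtained by letting the $j$-th coordinate of $\x$ vary. We discard three sets for each $j$.

Let $Z_j$ be the set of $x\in S$ such that every small polynomial vanishing on $\mathbf S=\{\x:x\in S\}$ vanishes identically on the $j$-th line through $\x$. Restricting small polynomials to all these lines is a linear map of rank $D_j\rho_j(Z_j)$. Its kernel contains a subspace of codimension at most $|S|$, so $D_j\rho_j(Z_j)\leq|S|$. By Lemma \ref{rank} and \eqref{middle},
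\[\min(|Z_j|,r_j)\leq\frac{(2K)^k|S|}{Q_j}<r_j.\]
The minimum is therefore $|Z_j|$, and $Q_j\geq C$ gives $|Z_j|\leq|S|/(4k)$.

Next, consider the small polynomials $R$ not involving $T_j$ for which $E_j$ divides $\iota_jR$. Divisibility imposes at most $\delta$ linear conditions. Let $Z_j'$ be the set of $x\in S$ such that all these $R$ vanish at $\x$. Then $\rho_j(Z_j')\leq\delta$, so
\[\min(|Z_j'|,r_j)\leq(2K)^{k-1}\delta<\frac{|S|}{4kQ}<r_j.\]
Again $|Z_j'|\leq|S|/(4k)$.

Finally, the set of $x$ with $\Delta_j(x_j)=0$ has at most $Q_j\leq|S|/(4k)$ elements, by \eqref{room} and \eqref{middle}.

These $3k$ sets do not cover $S$. Fix $z\in S$ outside them, and put $\mathbf z=(z_1,\dots,z_k)$. For every $j$ we have $\Delta_j(z_j)\neq0$, and there are small polynomials $P_j$ and $R_j$ such that:
\begin{itemize}
\item $P_j$ vanishes on $\mathbf S$, but not identically on the $j$-th line through $\mathbf z$;
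\item $R_j$ does not involve $T_j$, $E_j$ divides $\iota_jR_j$, and $R_j(\mathbf z)\neq0$.
\end{itemize}

\medskip\noindent\emph{Step 2: the auxiliary polynomial.}
Introduce variables $T_{j,i}$ for $1\leq j\leq k$ and $0\leq i\leq s_j$, with $T_{j,0}=T_j$. For $\nu\in I=\prod_j\{0,\dots,s_j\}$, write $T^\nu=(T_{1,\nu_1},\dots,T_{k,\nu_k})$. For each $\nu\neq0$, choose an index $j(\nu)$ with $\nu_{j(\nu)}\neq0$. Put
\[\Psi=\prod_{\nu\in I}\prod_{j=1}^kR_j(T^\nu)\cdot\prod_{\nu\in I,\ \nu\neq0}P_{j(\nu)}(T^\nu).\]
There are at most $(k+1)(b+1)^k$ factors, so $\Psi$ has degree at most $D_j^*$ in each $T_{j,i}$.

Let $G$ be the result of substituting $T^0=\mathbf z$ in $\Psi$. By Step 1, no factor becomes the zero polynomial, so $G\neq0$. Let
\[\mathbf w=\bigotimes_{j=1}^k(w_{j,1}\wedge\dots\wedge w_{j,s_j}),\]
acting on the variables $T_{j,i}$ with $i\geq1$. Part b) of Lemma \ref{functionals} states that a certain linear map is injective, and a tensor product of injective linear maps is injective. Hence there is a polynomial $\Phi$ in these variables, of degree at most $L_j-D_j^*$ in each $T_{j,i}$, such that
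\begin{equation}\label{nonzero}
\mathbf w(G\Phi)\neq0.
\end{equation}

Expand $1-(x-z)^{q-1}$ and write the exponents in the mixed base $Q_1,\dots,Q_k$. This gives a polynomial $\chi$, of degree less than $Q_j$ in each $T_j$, with $\chi(\mathbf z)=1$ and $\chi(\x)=0$ for all other $x\in\F_q$. By \eqref{room}, the product
\[\Omega=\chi(T^0)\,\Psi\,\Phi\]
has degree at most $L_j$ in every $T_{j,i}$, including $i=0$.

The group $\Sigma=\prod_j\operatorname{Sym}\{0,\dots,s_j\}$ acts by $T_{j,i}\mapsto T_{j,\sigma_j(i)}$. Define $\Theta\in\F_q[T_1,\dots,T_k]$ by taking
\[\sum_{\sigma\in\Sigma}\sgn(\sigma)\,\sigma\Omega\]
and applying $w_{j,i}$ in the variable $T_{j,i}$, for all $j$ and all $i\geq1$. Then $\deg_{T_j}\Theta\leq L_j$, and $\Theta$ has the following properties.
\begin{itemize}
\item[(i)] Applying $w_{j,i}$ to $\Theta$ in the variable $T_j$ gives zero. Indeed, for each monomial of $\Omega$, the sum over $\sigma_j$ is then a determinant with two equal rows.
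\item[(ii)] Each $R_j$ divides $\Theta$, because $R_j(T^0)$ divides every $\sigma\Omega$.
\item[(iii)] For $x\in S$, we have $\Theta(\x)\neq0$ if and only if $x=z$.
\end{itemize}
To see (iii), suppose first that $\nu=\sigma^{-1}(0)$ is nonzero. Then $\sigma\Omega$ is divisible by $P_{j(\nu)}(T^0)$, and so contributes nothing on $\mathbf S$. The permutations that fix $0\in I$ together contribute $\chi(\x)\,\mathbf w(\Psi|_{T^0=\x}\,\Phi)$. Now (iii) follows from \eqref{nonzero}.

\medskip\noindent\emph{Step 3: the contradiction.}
Put $\Delta=\prod_j\Delta_j(T_j)$, and fix $j$. By (ii), we can write
\[\Theta=R_j\sum_\mu u_\mu(T_j)\,\mu,\]
where $\mu$ runs over distinct monomials in the variables other than $T_j$, and each $u_\mu$ is nonzero. Since $R_j$ is nonzero and does not involve $T_j$, property (i) gives $w_{j,i}(u_\mu)=0$ for all $i$. So $\Delta_ju_\mu\in U_j$.

The polynomial $R_j\,\mu\prod_{i\neq j}\Delta_i(T_i)$ has degree at most $L_i+\deg\Delta_i\leq2Q_i$ in each $T_i$. By \eqref{degree}, its image under $\iota_j$ is a multiple of $E_j$ of degree at most $4r_j$. Applying \eqref{slices} for each $\mu$, we get
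\[\sum_{x\in\F_q}h_j(x)\,\Delta(\x)\,\Theta(\x)=0.\]
Add these equations over $j$. By (iii), the result is $h(z)\Delta(\mathbf z)\Theta(\mathbf z)=0$, although all three factors are nonzero.
\end{proof}

\section{Proof of the forbidden interval for plane curves}\label{sec:curves}

The subspaces $U_j$ come from the following computation. Degrees in this section are total degrees.

\begin{Lem}\label{sums}
Let $q=rr'$ with $r,r'\geq2$, and let $a\geq1$ be an integer. There is a set $\mathcal B$ of at most $144a^4$ monomials in two variables such that
\[\sum_{\xi,\eta\in\F_q}\phi(\xi,\eta)\,\phi'(\xi^r,\eta^r)=0\]
whenever $\deg\phi\leq ar$, $\deg\phi'\leq ar'$, and no monomial of $\mathcal B$ occurs in $\phi'$.
\end{Lem}

\begin{proof}
Let $0\leq i\leq ar$ and $0\leq l\leq ar'$. The sum $\sum_{\xi\in\F_q}\xi^{i+rl}$ vanishes unless $i+rl=t(q-1)$ for an integer $t\geq1$. In that case $t\leq4a$ and $r(tr'-l)=i+t$, so $1\leq tr'-l\leq3a$. This leaves at most $12a^2$ values of $l$. Let $\mathcal B$ consist of the monomials whose two exponents are both among these values.
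\end{proof}

We can now prove the dichotomy for a plane curve, which may be singular or reducible.

\begin{Lem}\label{dichotomy}
Let $\eps>0$ and $e\geq1$. There exist $C$ and $m_0$, depending only on $\eps$ and $e$, such that the following holds for $m\geq m_0$. Let $F,A,B\in\F_q[x,y]$, where $F\neq0$ has degree at most $e$, and $A,B$ have degree at most $d$, with $d\geq1$. For an additive subgroup $V\subset\F_q$, let $S$ be the set of points of $\F_q^2$ where $F=0$, $B\neq0$ and $A/B\notin V$. Then either
\begin{itemize}
\item[a)] $|S|\geq q/C$, or
\item[b)] $|S|\leq\frac12dq^\eps$.
\end{itemize}
\end{Lem}

\begin{proof}
We may assume that $e$ is an integer. Put
\[k=\max(2,\lceil16/\eps\rceil),\qquad a=2e+4,\qquad b=288a^4,\]
and let $C$ be as in Section \ref{sec:gap}. Write $q=Q_1\cdots Q_k$, with each $Q_j$ equal to $p^{\lfloor m/k\rfloor}$ or $p^{\lceil m/k\rceil}$. If $m_0$ is large, then $q>e$, all $Q_j\geq C$, and $Q^2\leq q^{4/k}\leq q^{\eps/4}$.

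It suffices to prove that, for $V=\ker\Tr$,
\begin{equation}\label{goal}
|S|\geq q/C\qquad\text{or}\qquad|S|\leq2Ce^3dQ^2.
\end{equation}
Indeed, a general $V$ is cut out by at most $m$ equations $\Tr(\lambda z)=0$. So $S$ is a union of at most $m$ sets that satisfy \eqref{goal}, and $2Ce^3mq^{\eps/4}\leq\frac12q^\eps$ for large $m$. Assume from now on that $V=\ker\Tr$ and $S\neq\emptyset$.

We first make the denominator depend on $x$ alone. Removing from $F$ the irreducible factors that divide $B$ does not change $S$. After a linear change of coordinates and a scaling, we may also assume that $F$ is monic in $y$ of degree $e'=\deg F\geq1$. Let
\[Z^{e'}+c_1(x)Z^{e'-1}+\dots+c_{e'}(x)\]
be the characteristic polynomial of multiplication by $B$ on the free $\F_q[x]$-module $\F_q[x,y]/(F)$. The coefficient of $y^l$ in the reduction of $By^{l'}$ has degree at most $d+l'-l$, so $\deg c_i\leq id$. The polynomial $E=c_{e'}$ is nonzero, since $B$ is coprime to $F$. By the Cayley--Hamilton theorem, $E\equiv B\tilde B\pmod F$ for some $\tilde B$ of degree at most $(e'-1)d$. Put $\tilde A=A\tilde B$. Then $\tilde A$ and $E$ have degree at most $de$. At the points of the curve with $E(x)\neq0$, we have $B\neq0$ and $A/B=\tilde A/E$. At most $de^2$ points of the curve have $E(x)=0$.

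Define $f\colon\F_q^2\to\F_q$ by $f=\tilde A/E$ where $E(x)\neq0$, and $f=0$ elsewhere. For $0\leq s<e$, put
\[h^{(s)}(x)=\sum_{y\in\F_q,\ F(x,y)=0}y^s\,\Tr f(x,y).\]
The support of $h^{(s)}$ has at most $|S|$ elements. Conversely, there are at most $e$ points of the curve over each $x$. By the Vandermonde determinant, every point of $S$ with $E(x)\neq0$ therefore lies over the support of some $h^{(s)}$. Put $\delta=deQ$. To prove \eqref{goal}, it is enough to show that the support of each $h^{(s)}$ has size at most $C\delta Q$ or at least $q/C$. This is clear if $\delta Q>q$, so we may assume that $\delta\leq r_j$ for all $j$.

Fix $s$. Grouping the terms of the trace, we have $h^{(s)}=h_1+\dots+h_k$, where
\[h_j(x)=\sum_{y\in\F_q}\big(1-F(x,y)^{q-1}\big)\,y^s\,g_j(x,y),\qquad
g_j=\sum_{1\leq p^i<Q_{j+1}}f^{\,Q_1\cdots Q_j\,p^i}.\]
It remains to verify the hypothesis of Proposition \ref{gap}.

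Fix $1\leq j\leq k$. Put $r=r_j$, and use the coordinates $(\xi,\eta)=(x_{j+1},y_{j+1})$ on $\F_q^2$. Then $(x_j,y_j)=(\xi^r,\eta^r)$, and $y=\eta^t$ with $t=Q_{j+1}\cdots Q_k\leq r$ (an empty product if $j=k$). For a polynomial $P$, let $P^{[i]}$ be the result of raising its coefficients to the power $Q_1\cdots Q_{i-1}$. Put
\[E_j=\big(E^{[j+1]}\big)^{Q_{j+1}},\qquad
\Gamma=\sum_{1\leq p^i<Q_{j+1}}\big(\tilde A^{[j+1]}\big)^{p^i}\big(E^{[j+1]}\big)^{Q_{j+1}-p^i}.\]
Both have degree at most $\delta$. At every point of $\F_q^2$, including those with $E(x)=0$, we have
\[g_j(x,y)\,E_j(\xi)=\Gamma(\xi,\eta).\]
Since $q-1=(r-1)+r(Q_j-1)$, we also have
\[F(x,y)^{q-1}=F^{[j+1]}(\xi,\eta)^{r-1}\,F^{[j]}(\xi^r,\eta^r)^{Q_j-1}.\]

Let $\deg u\leq2Q_j$, and let $v=E_jv'$ have degree at most $4r$. The two identities above turn the left side of \eqref{slices} into
\[\sum_{\xi,\eta}\phi_1(\xi,\eta)\,\phi_1'(\xi^r,\eta^r)-\sum_{\xi,\eta}\phi_2(\xi,\eta)\,\phi_2'(\xi^r,\eta^r),\]
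where
\begin{align*}
\phi_1&=\eta^{st}\,\Gamma(\xi,\eta)\,v'(\xi),&\phi_1'&=u(\xi),\\
\phi_2&=\phi_1\cdot\big(F^{[j+1]}\big)^{r-1},&\phi_2'&=u(\xi)\cdot\big(F^{[j]}\big)^{Q_j-1}.
\end{align*}
Here $\deg\phi_i\leq ar$ and $\deg\phi_i'\leq aQ_j$. Take $\mathcal B$ from Lemma \ref{sums}, with $r'=Q_j$. Let $U_j$ consist of those $u$ for which no monomial of $\mathcal B$ occurs in $\phi_1'$ or $\phi_2'$. This subspace does not depend on $v$, has codimension at most $2|\mathcal B|\leq b$, and satisfies \eqref{slices}.
\end{proof}

\section{Proof of the forbidden interval in higher dimension}\label{sec:slicing}

A \emph{plane} is a two-dimensional affine subspace of $\A^n$ defined over $\F_q$. We use the following variance bound, adapted in \cite{S1} from \cite{T1}.

\begin{Lem}[{\cite[Lemma 10]{S1}}]\label{variance}
Let $S\subset\F_q^n$, and let $H$ be a uniformly random plane. Then $|S\cap H|$ has mean $\mu=|S|/q^{n-2}$ and variance at most $\mu$.
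\end{Lem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $C$ and $m_0$ from Lemma \ref{dichotomy}, and enlarge $m_0$ so that $q^\eps\geq16$ and $q\geq4e$. Let $S\subset Y(\F_q)$ be the set counted by $M$. By assumption, $\mu=M/q^{n-2}>dq^\eps$. Lemma \ref{variance} and Chebyshev's inequality give
\[\operatorname{Prob}\Big(|S\cap H|\leq\tfrac12dq^\eps\Big)\leq\frac{\mu}{(\mu/2)^2}\leq\frac14.\]
A random point of a random plane is uniformly distributed in $\F_q^n$. So, by the Schwartz--Zippel lemma,
\[\operatorname{Prob}(H\subset Y)\leq\frac{\#Y(\F_q)}{q^n}\leq\frac eq\leq\frac14.\]

Thus, for at least half of all planes $H$, the equation of $Y$ restricts to a nonzero polynomial on $H$, and $|S\cap H|>\frac12dq^\eps$. Each such plane satisfies $|S\cap H|\geq q/C$, by Lemma \ref{dichotomy}. Therefore $\mu\geq q/(2C)$, and the theorem holds with $c=1/(3C)$.
\end{proof}

\end{document}
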